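\documentclass[letterpaper,leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[height=9.4in,width=5.95in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The log-Gamma polymer via integration by parts]{Tracy-Widom fluctuations of the log-Gamma polymer via integration by parts}
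\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the free energy of the log-Gamma polymer has GUE Tracy-Widom fluctuations, for every value of the shape parameter. Integrating by parts once in each weight yields a linear differential equation, which identifies the Laplace transform of the partition function with a Fredholm determinant. The limit of the determinant follows by dominated convergence. The proof needs no RSK correspondence, no Whittaker or Macdonald functions and no auxiliary model.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the directed polymer with inverse-Gamma weights, which is due to Sepp\"al\"ainen \cite{Sep}.

\begin{defn}
Fix $\gamma>0$. Let $\xi_{i,j}$, $i,j\geq1$, be independent random variables with density $\Gamma(\gamma)^{-1}\xi^{\gamma-1}e^{-\xi}$ on $(0,\infty)$. The \emph{log-Gamma polymer partition function} is
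\[
Z(n,N)=\sum_{\pi:(1,1)\to(n,N)}\ \prod_{(i,j)\in\pi}\frac1{\xi_{i,j}},
\]
where the sum runs over up/right lattice paths.
\end{defn}

Let $\Psi=\Gamma'/\Gamma$ and put
\[
\theta=\gamma/2,\qquad \bar f_\gamma=-2\Psi(\theta),\qquad \bar g_\gamma=-2\Psi''(\theta)>0 .
\]
The GUE Tracy-Widom distribution function \cite{TW} is $F_{\rm GUE}(r)=\det(I-K_{\Ai})_{L^2(r,\infty)}$, where $K_{\Ai}(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt$. Throughout, Fredholm determinants are defined by their series,
\[
\det(I-K)_{L^2(s,\infty)}=\sum_{k\geq0}\frac{(-1)^k}{k!}\int_{(s,\infty)^k}\det\big[K(x_i,x_j)\big]_{i,j=1}^k\,dx_1\cdots dx_k .
\]

\begin{thm}\label{thm:fluct}
For every $\gamma>0$ and $r\in\R$,
\[
\lim_{n\to\infty}\PP\left(\frac{\log Z(n,n)-n\bar f_\gamma}{n^{1/3}}\leq r\right)=F_{\rm GUE}\left(\Big(\frac{\bar g_\gamma}2\Big)^{-1/3}r\right).
\]
\end{thm}

Borodin, Corwin and Remenik \cite[Theorem 1]{BCR} proved this for sufficiently small $\gamma$. Krishnan and Quastel \cite{KQ} removed that restriction, Barraquand, Corwin and Dimitrov \cite{BCD} treated general slopes, and Imamura, Mucciconi and Sasamoto \cite[Theorem 6.6]{IMS} gave a proof with much lighter asymptotic analysis.

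Each of these proofs obtains the Laplace transform of $Z(n,n)$ from a substantial theory. In \cite{BCR} the input is the integral formula of \cite{COSZ}, which rests on the geometric RSK correspondence and on harmonic analysis of Whittaker functions. The papers \cite{KQ,BCD} take a limit of a formula from \cite{BCFV}, which comes from Macdonald processes. The proof in \cite{IMS} matches $q$-Whittaker measures with periodic Schur measures and then takes a $q\to1$ limit of the $q$-PushTASEP.

Our purpose is to prove Theorem \ref{thm:fluct} directly from the definition of the model. Apart from calculus and linear algebra, we use Stirling's formula, Euler's product for $\Gamma$, Hadamard's inequality and the Perron-Frobenius theorem.

\begin{defn}
Let $\ell_\e$ be the line $\e+\I\R$, oriented upwards. Put
\[
W(w)=\left(\frac{\Gamma(\theta-w)}{\Gamma(\theta+w)}\right)^n,
\]
and for $\frac1{2n}<\e<\min\{\theta,\frac12\}$ and $x,y\in\R$ define
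\begin{equation}\label{eq:K}
K(x,y)=\frac1{(2\pi\I)^2}\int_{\ell_\e}dz\int_{\ell_\e}dw\,\frac{\pi}{\sin(\pi(z+w))}\,W(z)W(w)\,e^{-zx-wy}.
\end{equation}
\end{defn}

By Stirling's formula $W(w)=O(|w|^{-2n\e})$ on $\ell_\e$, so the integral converges absolutely. Thus $K$ is continuous and symmetric, and
\begin{equation}\label{eq:Kbound}
|K(x,y)|\leq Ce^{-\e(x+y)},\qquad x,y\in\R .
\end{equation}
Here and below $C$ denotes a positive constant whose value may change.

\begin{thm}\label{thm:det}
Suppose that $\frac1{2n}<\e<\min\{\theta,\frac12\}$. Then for all $s\in\R$,
\[
\EE\big[\exp\big(-e^{-s}Z(n,n)\big)\big]=\det(I-K)_{L^2(s,\infty)} .
\]
\end{thm}

In Section \ref{sec:asym} we deduce Theorem \ref{thm:fluct} from this formula. Theorem \ref{thm:det} is proved in Section \ref{sec:det}, in three steps. Integration by parts shows that the Laplace transform is one coordinate of a nonnegative solution of a linear system of differential equations. Positivity then lets us read off its logarithmic derivative from a suitable solution of
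\begin{equation}\label{eq:T}
Tv=0,\qquad\text{where}\quad T=(\theta^2-D^2)^n+e^{-x},\quad D=\frac d{dx}.
\end{equation}
Finally, the first Fredholm minor of $K$ supplies such a solution.

\begin{rem}
Theorem \ref{thm:det} is not a new formula. Up to notation it is a case of the one in \cite{IMS}, where the determinant is also analyzed along vertical lines; see \cite{CC} for related determinants. What we contribute is its derivation, together with the explicit bound of Lemma \ref{lem:W}. We do not treat general slopes, and we neither use nor reprove the general contour integral identity of \cite[Theorem 2]{BCR}.
\end{rem}

The ideas behind Section \ref{sec:det} have the following sources, although we rely on no result from them. The integral of \cite{COSZ} can be rewritten as a Wronskian of solutions of \eqref{eq:T}, and this suggested the equation. The system in Step 1 is, up to conventions, the equivariant quantum differential equation of a Grassmannian. Marsh and Rietsch \cite{MR} showed, using cluster algebras, that it is solved by exponential integrals of Pl\"ucker coordinates, and Proposition \ref{prop:ode} should be regarded as a version of their theorem with a short proof. The link between such integrals and Whittaker functions is surveyed in \cite{Lam}. Our local identity \eqref{eq:lax} is modeled on the compatibility of dynamical Weyl group operators with KZ equations \cite{TV}. Singling out the fastest decaying solution through a Perron-Frobenius eigenvalue, as in Step 2, is familiar from work on the Gamma conjectures \cite{GGI,CL,Chow}. Step 3 is a Gelfand-Levitan type argument, in the spirit of the theorem of Jost and Pais \cite{JP} that equates a Wronskian with a Fredholm determinant.

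\section{Asymptotics of the determinant: Proof of Theorem \ref{thm:fluct}}\label{sec:asym}

One inequality provides all the control that is needed.

\begin{lem}\label{lem:W}
For $0<\e<\min\{\theta,1\}$ and $t\in\R$ we have $|W(\e+\I t)|\leq W(\e)\,(1+t^2/\theta^2)^{-n\e}$.
\end{lem}

\begin{proof}
Let $q(a)=\log(1+t^2/a^2)$ for $a>0$. Euler's product gives
\[
2\log|\Gamma(a\pm\I t)/\Gamma(a)|=-\sum_{k\geq0}q(a+k).
\]
The function $q$ is convex, since $q'(a)=-2t^2/(a^3+at^2)$ is nondecreasing. Comparing slopes of chords, we get $q(a+\e)-q(a-\e)\leq2\e\,(q(a+1)-q(a))$ for $a\geq\theta$. The resulting sum telescopes:
\[
\log\frac{|W(\e+\I t)|}{W(\e)}=\frac n2\sum_{k\geq0}\big(q(\theta+k+\e)-q(\theta+k-\e)\big)\leq-n\e\,q(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Let $\sigma=(n\bar g_\gamma/2)^{1/3}$ and $\e=1/\sigma$. Take $n$ so large that Theorem \ref{thm:det} applies, $\sigma\geq4$ and $n\geq\sigma$. Let $G$ be independent of the weights, with $\PP(G\leq x)=\exp(-e^{-x})$. The left hand side in Theorem \ref{thm:det} equals $\PP(\log Z(n,n)+G\leq s)$. Choosing $s=n\bar f_\gamma+\sigma r$ and rescaling, we obtain
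\begin{equation}\label{eq:gumbel}
\PP\left(\frac{\log Z(n,n)+G-n\bar f_\gamma}{\sigma}\leq r\right)=\det(I-K_n)_{L^2(r,\infty)},
\end{equation}
where, with $W_n(w)=e^{-n\bar f_\gamma w/\sigma}\,W(w/\sigma)$,
\[
K_n(x,y)=\frac1{(2\pi\I)^2}\int_{\ell_1}dz\int_{\ell_1}dw\,\frac{\pi/\sigma}{\sin(\pi(z+w)/\sigma)}\,W_n(z)W_n(w)\,e^{-zx-wy}.
\]
Near the origin, $\log\Gamma(\theta-w)-\log\Gamma(\theta+w)=\bar f_\gamma w+\bar g_\gamma w^3/6+O(|w|^5)$. Hence $W_n(w)\to e^{w^3/3}$ for each fixed $w$. By Lemma \ref{lem:W} and Bernoulli's inequality,
\[
|W_n(1+\I t)|\leq W_n(1)\Big(1+\frac{t^2}{\theta^2\sigma^2}\Big)^{-n/\sigma}\leq W_n(1)\Big(1+\frac{2t^2}{\theta^2\bar g_\gamma}\Big)^{-1}\leq\frac C{1+t^2},
\]
with $C$ independent of $n$. On the contours we also have $|\sin(\pi(z+w)/\sigma)|\geq\sin(2\pi/\sigma)\geq4/\sigma$. So $|K_n(x,y)|\leq Ce^{-x-y}$ uniformly in $n$, and by dominated convergence
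\[
K_n(x,y)\longrightarrow\frac1{(2\pi\I)^2}\int_{\ell_1}dz\int_{\ell_1}dw\,\frac{e^{z^3/3-zx}\,e^{w^3/3-wy}}{z+w}=K_{\Ai}(x,y).
\]
The last equality follows from $\Ai(x)=\frac1{2\pi\I}\int_{\ell_1}e^{z^3/3-zx}dz$ and $(z+w)^{-1}=\int_0^\infty e^{-(z+w)t}dt$.

Hadamard's inequality bounds the $k\times k$ determinant in the Fredholm series of $K_n$ by $k^{k/2}C^ke^{-2(x_1+\dots+x_k)}$. By dominated convergence again, \eqref{eq:gumbel} tends to $F_{\rm GUE}(r)$. Since $G/\sigma\to0$ and $F_{\rm GUE}$ is a continuous distribution function, the theorem follows.
\end{proof}

\section{Equality of the Laplace transform and the Fredholm determinant}\label{sec:det}

In this section $n$ is fixed, and we write
\[
Z=Z(n,n),\qquad\cL(s)=\EE\big[\exp(-e^{-s}Z)\big].
\]
Let us first recall some linear algebra. Let $b_1,\dots,b_{2n}$ be the standard basis of $\R^{2n}$ and let $E_{k,l}$ be the matrix units. The exterior power $\Lambda^m=\Lambda^m\R^{2n}$ has the orthonormal basis $b_J=b_{j_1}\wedge\dots\wedge b_{j_m}$, indexed by sets $J=\{j_1<\dots<j_m\}$. A matrix $Y$ acts on $\Lambda^m$ in two ways:
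\[
(\Lambda Y)(a_1\wedge\dots\wedge a_m)=Ya_1\wedge\dots\wedge Ya_m,\qquad
\wh Y(a_1\wedge\dots\wedge a_m)=\sum_{k=1}^m a_1\wedge\dots\wedge Ya_k\wedge\dots\wedge a_m .
\]
The map $Y\mapsto\wh Y$ is linear and preserves commutators and transposes. It turns conjugation by $X$ into conjugation by $\Lambda X$. If $Y$ preserves the span of $a_1,\dots,a_m$, then $\wh Y$ multiplies their wedge product by the trace of $Y$ on that span. Finally, $\wh E_{k\pm1,k}\,b_J$ is obtained by moving the element $k$ of $J$ to $k\pm1$; it is zero if $k\notin J$ or $k\pm1\in J$.

\subsection*{Step 1: A linear system for the polymer}
Define the $2n\times2n$ matrices
\[
N=\sum_{k=1}^{2n-1}E_{k,k+1},\qquad H=\diag(\underbrace{-\theta,\dots,-\theta}_n,\underbrace{\theta,\dots,\theta}_n),\qquad A(s)=N+H+(-1)^{n-1}e^{-s}E_{2n,1}.
\]

\begin{prop}\label{prop:ode}
The system $\Phi'=\wh A\,\Phi$ has a solution $\Phi:\R\to\Lambda^n$ with nonnegative coordinates such that $\Phi_{\{1,\dots,n\}}(s)=e^{n\theta s}\cL(s)$.
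\end{prop}

\begin{proof}
Fix $s$ and put $u=e^{-s}$. For $1\leq i,j\leq n$, let $Z^+(i,j)$ be the partition function from $(1,1)$ to $(i,j)$ and let $Z^-(i,j)$ be the one from $(i,j)$ to $(n,n)$, endpoints included. Outside this square set $Z^\pm=0$, except that $Z^+(0,1)=Z^-(n,n+1)=1$. Then on the square
\begin{equation}\label{eq:rec}
\xi_{i,j}Z^\pm(i,j)=Z^\pm(i\mp1,j)+Z^\pm(i,j\mp1),\qquad\frac{\partial Z}{\partial\xi_{i,j}}=-Z^+(i,j)Z^-(i,j).
\end{equation}

A \emph{cut} is an up/right path $p=(p_0,\dots,p_{2n})$ from $(1,1)$ to $(n+1,n+1)$. To each cut we attach a column vector $\bc$ and a row vector $\br$, both of length $2n$:
\[
\bc_k=(-1)^iZ^-(i,j)\ \text{ if }p_{k-1}=(i,j),\qquad \br_k=(-1)^iZ^+(i,j)\ \text{ if }p_k=(i+1,j+1).
\]
Let $H_p$ be the diagonal matrix whose $k$th entry is $\theta$ or $-\theta$ according to whether the $k$th step of $p$ is horizontal or vertical. Put
\[
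B=N+H_p+u\low(\bc\br),
\]
where $\low$ denotes the lower triangular part of a matrix, diagonal included.

\smallskip
\emph{One flip.} A \emph{flip at $(i,j)$} changes three consecutive vertices $(i,j),(i+1,j),(i+1,j+1)$ of a cut to $(i,j),(i,j+1),(i+1,j+1)$. The vertex that moves is $p_k$, with $k=i+j-1$. We mark the objects attached to the new cut with a prime, and write
\[
\xi=\xi_{i,j},\qquad E=E_{k+1,k},\qquad h=E_{k,k}-E_{k+1,k+1},\qquad X=I+\xi E .
\]
Since $E$ has rank one, $\sX:=\Lambda X=I+\xi\wh E$. We claim that
\begin{equation}\label{eq:lax}
\wh{B'}\,\sX-\sX\,\wh B=\Big(\xi-\gamma+u\,\xi\frac{\partial Z}{\partial\xi}\Big)\wh h .
\end{equation}
Each of the three terms of $B$ produces one term on the right.

First, $[N,E]=h$, so $\wh N\sX-\sX\wh N=\xi\wh h$.

Second, $H_{p'}=H_p-\gamma h$ is $H_p$ with its entries $k$ and $k+1$ exchanged. As $\wh E$ moves an element from $k$ to $k+1$, we have $\wh H_{p'}\wh E=\wh E\wh H_p$. Hence $\wh H_{p'}\sX-\sX\wh H_p=-\gamma\wh h$.

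Third, the flip changes only the entries $\bc_{k+1}$ and $\br_k$. By \eqref{eq:rec}, $\bc'_{k+1}=\bc_{k+1}+\xi\bc_k$ and $\br_k=\br'_k+\xi\br_{k+1}$. Thus
\begin{equation}\label{eq:cr}
\bc'=X\bc,\qquad\br'=\br X^{-1},\qquad(\bc\br)_{k,k+1}=(\bc'\br')_{k,k+1}=-\frac{\partial Z}{\partial\xi}.
\end{equation}
Divide the indices into the block $\{k,k+1\}$ and singletons. The block lower triangular part of $\bc\br$ is $P=\low(\bc\br)-\frac{\partial Z}{\partial\xi}E_{k,k+1}$, and likewise for $\bc'\br'$. Since $X$ is block diagonal, \eqref{eq:cr} gives $P'=XPX^{-1}$, that is, $\wh{P'}\sX=\sX\wh P$. So the third term of $B$ contributes
\[
u\frac{\partial Z}{\partial\xi}\big(\wh E_{k,k+1}\sX-\sX\wh E_{k,k+1}\big)=u\,\xi\frac{\partial Z}{\partial\xi}\,\wh h .
\]
This proves \eqref{eq:lax}.

\smallskip
\emph{All flips.} Fix a sequence of $n^2$ flips leading from the cut through $(n+1,1)$ to the cut through $(1,n+1)$. It contains exactly one flip at each site of the square. Let $X_m$ and $\sX_m$ belong to the $m$th flip, and let $B_m$ belong to the cut reached after $m$ flips. Put
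\[
\omega_0=b_1\wedge\dots\wedge b_n,\qquad\omega=\sX_{n^2}\cdots\sX_1\,\omega_0 .
\]
The coordinates of $\omega$ are polynomials in the $\xi_{i,j}$ with nonnegative coefficients, and $\omega_{\{1,\dots,n\}}=1$. Let $\Pi_0$ be the span of $b_1,\dots,b_n$ and let $\Pi=X_{n^2}\cdots X_1\Pi_0$, so that $\omega$ is the wedge product of a basis of $\Pi$.

For the first cut, $H_p=-H$, while $\bc_k=0$ for $k>n$ and $\br_k=0$ for $k\leq n$. Hence $\low(\bc\br)=0$ and $\wh B_0\,\omega_0=n\theta\,\omega_0$. Moreover $\bc\in\Pi_0$ and $\br\Pi_0=0$.

For the last cut, $H_p=H$, and \eqref{eq:cr} now gives $\bc\in\Pi$ and $\br\Pi=0$. We also have
\[
\bc_1=-Z,\qquad(\bc_{n+1},\dots,\bc_{2n})=(0,\dots,0,(-1)^n),\qquad(\br_1,\dots,\br_n)=(1,0,\dots,0).
\]
So $\low(\bc\br)$ consists of the first column and the last row of $\bc\br$:
\[
\low(\bc\br)=\bc\,b_1^{\sf T}+(-1)^nb_{2n}\br+(-1)^{n-1}E_{2n,1}.
\]
The first summand preserves $\Pi$ and has trace $\bc_1=-Z$ there. The second vanishes on $\Pi$. Therefore $\wh B_{n^2}\,\omega=(\wh A(s)-uZ)\,\omega$.

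Summing \eqref{eq:lax} telescopically over the flips, we get
\begin{equation}\label{eq:tele}
\big(\wh A(s)-uZ-n\theta\big)\omega=\sum_{i,j=1}^n\Big(\xi_{i,j}-\gamma+u\,\xi_{i,j}\frac{\partial Z}{\partial\xi_{i,j}}\Big)\eta_{i,j}.
\end{equation}
Here $\eta_{i,j}=\sX_{n^2}\cdots\sX_{m+1}\,\wh h\,\sX_{m-1}\cdots\sX_1\omega_0$ if the flip at $(i,j)$ is the $m$th. This vector is polynomial in the other variables and \emph{does not depend on} $\xi_{i,j}$.

Multiply \eqref{eq:tele} by $e^{-uZ}$ and take expectations. All terms are integrable, because $|\xi\,\partial Z/\partial\xi|\leq Z$ and $uZe^{-uZ}\leq1$. Each term on the right has mean zero, as we see by integrating first in $\xi=\xi_{i,j}$:
\[
\int_0^\infty\Big(\xi-\gamma+u\,\xi\frac{\partial Z}{\partial\xi}\Big)\xi^{\gamma-1}e^{-\xi-uZ}\,d\xi=-\Big[\xi^\gamma e^{-\xi-uZ}\Big]_0^\infty=0 .
\]
Since $\partial_se^{-uZ}=uZe^{-uZ}$, this says that $\Phi(s)=e^{n\theta s}\,\EE[\exp(-e^{-s}Z)\,\omega]$ solves $\Phi'=\wh A\Phi$.
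\end{proof}

\subsection*{Step 2: Reduction to a scalar equation}
Call a function \emph{moderate} if it is $O(e^{C|x|})$ as $x\to-\infty$, for some $C$. Recall the operator $T$ from \eqref{eq:T}.

\begin{prop}\label{prop:logder}
Let $v$ be a real moderate solution of $Tv=0$ on $\R$, and suppose that $v(s)=v'(s)=\dots=v^{(n-2)}(s)=0$ at some point $s$. Then
\[
\cL(s)\,\big((D-\theta)^nv\big)(s)=\cL'(s)\,v^{(n-1)}(s).
\]
\end{prop}

\begin{proof}
Define $\bv:\R\to\R^{2n}$ by $\bv_1=v$ and $\bv_{k+1}=(D-H_{k,k})\bv_k$. The equation $Tv=0$ becomes $\bv'=A\bv$. We may read this as a constant coefficient system with the moderate forcing term $(-1)^{n-1}e^{-x}v\,b_{2n}$, so $\bv$ is moderate. We will show that $\Phi\wedge\bv=0$, because it decays too quickly at $-\infty$ to be a nonzero solution.

Let $t=e^{-x/(2n)}$ and $S=\diag(t^{-1},t^{-2},\dots,t^{-2n})$. Then
\[
\frac d{dt}(S\bv)=-2n\Big(R+\frac Qt\Big)S\bv,\qquad R=N+(-1)^{n-1}E_{2n,1},
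\]
where $Q=H+\frac1{2n}\diag(1,\dots,2n)$. The functions $\Phi^*=(\Lambda S)\Phi$ and $\Omega=\Phi^*\wedge S\bv$ solve the same equation with $\wh R$ and $\wh Q$, on $\Lambda^n$ and $\Lambda^{n+1}$ respectively.

The matrix $R$ is orthogonal, and its eigenvalues are the roots of $\lambda^{2n}=(-1)^{n-1}$. This set is invariant under $\lambda\mapsto-\lambda$ and does not contain $\pm\I$. So $n$ roots have positive real part and $n$ have negative real part. On $\Lambda^m$ the matrix $\wh R$ is normal, and its eigenvalues are the sums of $m$ distinct roots. If $\lambda_m$ denotes their largest real part, it follows that
\[
\lambda_{n+1}<\lambda_n .
\]

On $\Lambda^n$ we have $\wh R\,b_J=\sum b_{J'}$, summed over the sets $J'$ obtained by moving one element of $J$ down by one step, cyclically, to a vacant place. (The factor $(-1)^{n-1}$ cancels the sign of the move from $1$ to $2n$.) Such moves lead from any set to $\{1,\dots,n\}$, from there to $\{n+1,\dots,2n\}$, and from there to any set. So $\wh R$ is a nonnegative irreducible matrix. By the Perron-Frobenius theorem it has a left eigenvector $\zeta$ with strictly positive entries and eigenvalue $\lambda_n$.

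Since $\Phi^*$ is nonnegative and $\wh Q$ is diagonal, and since $\wh R$ is normal on $\Lambda^{n+1}$,
\[
\frac d{dt}\langle\zeta,\Phi^*\rangle\leq\Big(-2n\lambda_n+\frac Ct\Big)\langle\zeta,\Phi^*\rangle,\qquad
\frac d{dt}|\Omega|^2\geq-2\Big(2n\lambda_{n+1}+\frac Ct\Big)|\Omega|^2 .
\]
Also $|\Phi^*|\leq C\langle\zeta,\Phi^*\rangle$, and $|S\bv|\leq Ct^C$ for $t\geq1$ because $\bv$ is moderate. Integrating the two inequalities from $t=1$, we find
\[
|\Omega(1)|\,t^{-C}e^{-2n\lambda_{n+1}(t-1)}\leq|\Omega(t)|\leq Ct^Ce^{-2n\lambda_nt},\qquad t\geq1 .
\]
Letting $t\to\infty$ gives $\Omega(1)=0$. Hence $\Omega$ vanishes identically, and so does $\Phi\wedge\bv$.

Now evaluate at $x=s$, where
\[
\bv_1=\dots=\bv_{n-1}=0,\qquad\bv_n=v^{(n-1)},\qquad\bv_{n+1}=(D-\theta)^nv+2n\theta\,v^{(n-1)} .
\]
Let $J_0=\{1,\dots,n\}$ and $J_1=\{1,\dots,n-1,n+1\}$. The coordinate of $\Phi\wedge\bv$ indexed by $\{1,\dots,n+1\}$ gives $\Phi_{J_0}\bv_{n+1}=\Phi_{J_1}\bv_n$. The $J_0$ coordinate of $\Phi'=\wh A\Phi$ reads $\Phi_{J_0}'=\Phi_{J_1}-n\theta\,\Phi_{J_0}$. So $\Phi_{J_0}=e^{n\theta s}\cL$ and $\Phi_{J_1}=e^{n\theta s}(\cL'+2n\theta\cL)$, and substituting proves the proposition.
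\end{proof}

\subsection*{Step 3: A moderate solution from the Fredholm minor}
The kernel $K$ is tied to $T$ by the relation $\Gamma(w+1)=w\Gamma(w)$, in the following way.

\begin{lem}\label{lem:KT}
Let $\phi\in C_c^\infty(\R)$, and let $\chi$ be the solution of $(\theta+D)^n\chi=e^{-x}\phi$ that vanishes near $-\infty$. Put $\psi=\chi+(\theta-D)^n\phi$, so that $(\theta+D)^n\psi=T\phi$. Then
\[
\int_\R K(x,y)\psi(y)\,dy=\chi(x),\qquad x\in\R .
\]
\end{lem}

\begin{proof}
Write $\wt f(w)=\int_\R f(y)e^{-wy}dy$. The function $\wt\phi$ is entire, and in vertical strips it decays faster than any power. To the right of the support of $\phi$, the function $\chi$ is a polynomial times $e^{-\theta x}$. So for $\Real w>-\theta$,
\[
\wt\chi(w)=(\theta+w)^{-n}\,\wt\phi(w+1),\qquad\wt\psi(w)=\wt\chi(w)+(\theta-w)^n\,\wt\phi(w).
\]
The function
\[
M(w)=\left(\frac{\Gamma(1+\theta-w)}{\Gamma(\theta+w)}\right)^n\wt\phi(w)
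\]
is analytic for $\Real w<1+\theta$ and decays rapidly in vertical strips. For $|\Real w|<\theta$ it satisfies
\[
M(w+1)=W(w)\wt\chi(w),\qquad M(w)+M(w+1)=W(w)\wt\psi(w).
\]
The sine changes sign under $w\mapsto w+1$. Hence, for $z\in\ell_\e$,
\[
\frac1{2\pi\I}\int_{\ell_\e}\frac{\pi\,W(w)\wt\psi(w)}{\sin(\pi(z+w))}\,dw
=\frac1{2\pi\I}\left(\int_{\ell_\e}-\int_{\ell_{1+\e}}\right)\frac{\pi M(w)}{\sin(\pi(z+w))}\,dw=M(1-z),
\]
because the only pole between the two lines is $w=1-z$. Now $M(1-z)=W(-z)\wt\chi(-z)$ and $W(z)W(-z)=1$. By \eqref{eq:K}, Fubini's theorem and Fourier inversion,
\[
\int_\R K(x,y)\psi(y)\,dy=\frac1{2\pi\I}\int_{\ell_\e}\wt\chi(-z)e^{-zx}\,dz=\chi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $\Delta(s)=\det(I-K)_{L^2(s,\infty)}$. Fix $s$ and consider Fredholm's first minor,
\[
\rho(x)=\sum_{k\geq0}\frac{(-1)^k}{k!}\int_{(s,\infty)^k}\det\begin{bmatrix}K(x,s)&K(x,x_j)\\K(x_i,s)&K(x_i,x_j)\end{bmatrix}_{i,j=1}^k dx_1\cdots dx_k,\qquad x\in\R .
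\]
By \eqref{eq:Kbound} and Hadamard's inequality, the series for $\Delta$ and $\rho$ converge locally uniformly in $s$ and $x$. Moreover $\rho$ is continuous and $|\rho(x)|\leq Ce^{-\e x}$ on $\R$. Differentiating $\Delta$ term by term, and expanding the determinants in $\rho$ along their first rows, gives the classical relations
\begin{equation}\label{eq:minor}
\Delta'(s)=\rho(s),\qquad\rho(x)=\Delta(s)K(x,s)+\int_s^\infty K(x,y)\rho(y)\,dy .
\end{equation}
Define $v$ on $(-\infty,s]$ by the initial value problem
\[
(D-\theta)^nv=\rho,\qquad v(s)=\dots=v^{(n-2)}(s)=0,\qquad v^{(n-1)}(s)=\Delta(s).
\]
It is of class $C^n$, and it is moderate because $\rho$ is. We claim that $Tv=0$.

Let $\phi\in C_c^\infty(-\infty,s)$ and take $\chi,\psi$ from Lemma \ref{lem:KT}. Note that $\psi$ is bounded, vanishes near $-\infty$, and equals $\chi$ on $[s,\infty)$. Integrate the second relation in \eqref{eq:minor} against $\psi$ over $\R$. By the symmetry of $K$ and Lemma \ref{lem:KT},
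\[
\int_\R\rho\,\psi\,dx=\Delta(s)\chi(s)+\int_s^\infty\rho\,\chi\,dx,\qquad\text{that is,}\qquad\int_{-\infty}^s\rho\,\psi\,dx=\Delta(s)\psi(s).
\]
Integrating by parts $n$ times, we conclude that
\[
\int_{-\infty}^sv\,T\phi\,dx=\int_{-\infty}^sv\,(\theta+D)^n\psi\,dx=(-1)^{n-1}\left(\Delta(s)\psi(s)-\int_{-\infty}^s\rho\,\psi\,dx\right)=0 .
\]
As $T$ is formally self-adjoint, $v$ is a weak solution of $Tv=0$ on $(-\infty,s)$. This is a linear ordinary differential equation with smooth coefficients and constant leading coefficient. So $v$ is a classical solution, and it extends to a solution on $\R$.

Proposition \ref{prop:logder} and \eqref{eq:minor} now give
\[
\cL(s)\Delta'(s)=\cL'(s)\Delta(s).
\]
Since $s$ was arbitrary and $\cL>0$, the ratio $\Delta/\cL$ is constant. Both $\Delta(s)$ and $\cL(s)$ tend to $1$ as $s\to\infty$, so $\Delta=\cL$.
\end{proof}

\end{document}
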